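# AN ELEMENTARY PROOF OF THE GRAPH OF GROUPS DECOMPOSITION OF GRAPH BRAID GROUPS

Claude

*Autonomous unpublished manuscript*

We give a short proof of Berlyne's theorem that a graph braid group decomposes as a graph of braid groups of subgraphs. The proof uses only the edge-path description of the fundamental group and van Kampen's theorem. The edge groups are shown to inject by replaying a null-homotopy, move by move, on a subgraph. As an application, we give a direct proof that a graph braid group on at least four particles is never a non-cyclic right-angled Artin group with connected defining graph.

## 1. Introduction

The positions of $n$ indistinguishable particles on a finite graph $\Gamma$, no two at the same point, form the *unordered configuration space* $UC_n^{\mathrm{top}}(\Gamma)$. Its fundamental group is the *graph braid group* $B_n(\Gamma)$. Abrams [1] introduced a cube complex $UC_n(\Gamma)$ inside this space, whose fundamental group is the *reduced* braid group $RB_n(\Gamma)$. The two groups agree once $\Gamma$ is sufficiently subdivided.

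Abrams [1] and Ghrist [11] studied the pure versions of these groups by cutting the configuration space into pieces. Berlyne [5] gave a general decomposition of this kind for $RB_n(\Gamma)$, from which he derived the other results of his paper. Our purpose is to give an elementary proof of it.

**Theorem A** (Theorem 3.4; [5, Theorem 3.5]). *Let $\Gamma$ be a finite connected graph with at least $n$ vertices, and let $e_1,\dots,e_m$ be distinct edges with a common vertex. Then $RB_n(\Gamma)$ is the fundamental group of a graph of groups. Its vertex groups are the fundamental groups of the components of $UC_n(\Gamma\smallsetminus(\mathring e_1\cup\dots\cup\mathring e_m))$. Its edge groups are the fundamental groups of the components of the complexes $UC_{n-1}(\Gamma\smallsetminus e_i)$, which correspond to the hyperplanes labeled by the $e_i$. Its monomorphisms add a stationary particle at an endpoint of $e_i$.*

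The substance of the theorem is that these last maps are injective. The proof in [5] draws on four results:

- the specialness of $UC_n(\Gamma)$ [7, 9];
- Genevois's description of its hyperplanes [9];
- the convexity of combinatorial hyperplanes in CAT(0) cube complexes;
- the $\pi_1$-injectivity of local isometries between non-positively curved complexes.

One can shorten this by checking the link conditions directly, but the injectivity still comes from the Cartan–Hadamard theorem, through [6, Proposition II.4.14]. This is also the tool used for configuration spaces of subgraphs in the recent work of An, Oh and Park [4]. Alternatively, one can use Genevois's calculus of diagrams [9, Proposition 3.10], which rests on the theory of reduced words in right-angled Artin groups.

We use none of these results. Instead, we let *every* word in the edges of $\Gamma$ drive a motion of particles on a subgraph, by a rule that sends backtracks and boundaries of squares to null-homotopic loops. Injectivity follows at once (Lemma 3.2). The idea of making every letter playable comes from Stallings's completion of an immersion of graphs to a covering [17], and from the canonical completion and retraction of Haglund and Wise [12, Section 6]. Our observation is that for configuration spaces their construction reduces to a one-sentence rule, and that this rule can replace all of the geometry.

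Berlyne applies his theorem to distinguish graph braid groups from right-angled Artin groups. We simplify this application as well.

**Theorem B** (Theorem 4.3). *Let $\Gamma$ be a finite connected graph with at least one edge, and let $n\geq4$. If $\Pi$ is a finite connected simplicial graph with at least two vertices, then $B_n(\Gamma)$ is not isomorphic to the right-angled Artin group $A_\Pi$.*

For $n\geq5$ this is [5, Theorem 4.7], where it is deduced with the help of a theorem of Kim, Ko and Park [14] proved by discrete Morse theory. The case $n=4$ can also be extracted from [5] and [14]; see the introduction of [15]. Our argument replaces the appeal to [14] with a calculation on a single torus.

**Outline of the paper.** Section 2 fixes definitions and states the standard facts we use. Section 3 contains the whole proof of Theorem A. Theorem B is proved in Section 4.

## 2. Background

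### 2.1. *Cube complexes*

A *backtrack* in a cube complex is an oriented edge followed by its inverse. We use the usual edge-path description of the fundamental group.

**Fact 2.1.** *An edge loop in a cube complex is null-homotopic if and only if it can be turned into a constant loop by finitely many insertions and deletions of backtracks and boundary loops of squares.*

Hyperplanes are needed only to state the theorem in its original form. A *mid-cube* is obtained from a cube $[0,1]^d$ by setting one coordinate equal to $1/2$. Consider the equivalence relation on mid-cubes generated by meeting a common edge. A *hyperplane* $H$ is the union of an equivalence class. When the edges meeting $H$ are consistently oriented, pushing $H$ to their initial or terminal ends gives the *combinatorial hyperplanes* $H^-$ and $H^+$.

### 2.2. *Graph braid groups*

Graphs are finite and may have loops and multiple edges. Edges are closed, and $\mathring e$ is the interior of $e$. The graph $\Gamma\smallsetminus\mathring e$ retains the endpoints of $e$. For a subgraph $\Omega$, such as an edge, $\Gamma\smallsetminus\Omega$ is the subgraph induced on the vertices outside $\Omega$.

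The *carrier* of a point $x\in\Gamma$ is $x$ itself if $x$ is a vertex, and otherwise the edge containing $x$. The space $UC_n(\Gamma)$ consists of the sets of $n$ points, called *particles*, with pairwise disjoint carriers. In particular $UC_0(\Gamma)$ is a point. We put $RB_n(\Gamma,S)=\pi_1(UC_n(\Gamma),S)$.

The space $UC_n(\Gamma)$ is a cube complex, with one cube for each set of $n$ pairwise disjoint vertices and edges of $\Gamma$. Its $2$-skeleton is as follows.

- A vertex is a *configuration*, meaning a set of $n$ vertices of $\Gamma$.
- An oriented edge moves one particle along an oriented edge $f$ of $\Gamma$ that contains no other particle. We call $f$ its *label*. An edge path is thus labeled by a word in the oriented edges of $\Gamma$.
- A square moves two particles along disjoint edges. Its boundary loops have labels of the form $fgf^{-1}g^{-1}$ with $f\cap g=\emptyset$.

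If $\Gamma$ is connected and has at least $n$ vertices, then $UC_n(\Gamma)$ is connected, and we omit $S$. Indeed, the transpositions of adjacent vertices generate the symmetric group on $V(\Gamma)$, and each takes a configuration to itself or to a neighbor.

Call $\Gamma$ *sufficiently subdivided* if all paths between distinct vertices of valence $\neq2$ have length at least $n-1$ and all cycles have length at least $n+1$. The following theorem translates between $RB_n$ and $B_n$. It plays no part in the proof of Theorem 3.4.

**Theorem 2.2** ([1], [16, Theorem 3.2]). *If $\Gamma$ is connected, sufficiently subdivided and has at least $n$ vertices, then $UC_n^{\mathrm{top}}(\Gamma)$ deformation retracts onto $UC_n(\Gamma)$.*

Applying this to each component of $\Gamma$ gives $RB_n(\Gamma,S)\cong B_n(\Gamma,S)$ for every sufficiently subdivided graph and every configuration $S$.

### 2.3. *Graphs of groups*

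A *graph of groups* $(\mathcal G,\Lambda)$ assigns groups $G_K$ and $G_H$ to the vertices $K$ and edges $H$ of a connected oriented graph $\Lambda$. It also specifies monomorphisms $\phi_H^-$ and $\phi_H^+$ from $G_H$ to the groups at the initial and terminal vertices of $H$. The group $\pi_1(\mathcal G,\Lambda)$ is generated by the $G_K$ and one letter $t_H$ for each edge. The added relations are $t_H^{-1}\phi_H^-(g)t_H=\phi_H^+(g)$ for $g\in G_H$, and $t_H=1$ for $H$ in a spanning tree. The choice of tree does not affect the isomorphism type.

**Fact 2.3** (van Kampen; [10, Proposition 6.2.2]). *Let $X_0$ and $Y$ be CW complexes, and let $X$ be a connected space obtained by attaching $Y\times[0,1]$ to $X_0$ at its two ends along cellular maps $p^-,p^+\colon Y\to X_0$. Suppose that $p^\pm$ are $\pi_1$-injective on each component of $Y$. Let $\Lambda$ have a vertex for each component of $X_0$, and for each component $Z$ of $Y$ an edge from the component containing $p^-(Z)$ to the one containing $p^+(Z)$. Then $\pi_1(X)\cong\pi_1(\mathcal G,\Lambda)$, where $\mathcal G$ consists of the fundamental groups of these components and the maps induced by $p^\pm$.*

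As usual, the induced maps involve a choice of paths between base points.

## 3. Decomposing Graph Braid Groups

Fix a graph $\Gamma$ and a subgraph $\Omega$, neither assumed connected.

**Definition 3.1** (Playing a word). Let $T$ be a configuration of $k$ particles on $\Omega$. An oriented edge $f$ of $\Gamma$ is *played* at $T$ according to the following rule.

> If $f$ lies in $\Omega$ and contains exactly one particle, slide that particle to the other end of $f$; otherwise do nothing.

The particle moves whichever end of $f$ it occupies. The orientation matters only when $f$ is a loop, in which case the particle goes once around in the direction of $f$.

Starting from $T$ and playing the letters of a word $w$ in succession produces an edge path $\rho_T(w)$ in $UC_k(\Omega)$.

**Lemma 3.2.** *Let $Q$ be a set of $n-k$ vertices of $\Gamma$ outside $\Omega$. The map*
$$\iota\colon UC_k(\Omega)\to UC_n(\Gamma),\qquad y\mapsto y\cup Q,$$
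*is $\pi_1$-injective on each component.*

**Proof.** Call a word a *relator* if it has the form $ff^{-1}$, or the form $fgf^{-1}g^{-1}$ with $f\cap g=\emptyset$. We claim that a relator played at any configuration gives a null-homotopic loop in $UC_k(\Omega)$.

Playing $f$ preserves the number of particles on $f$. Hence in $ff^{-1}$ either both letters do nothing, or the second reverses the move made by the first. If $f$ and $g$ are disjoint, then playing one does not affect the particles on the other. So $fgf^{-1}g^{-1}$ gives a constant path, a backtrack or the boundary of a square, according as neither, one or both of $f,g$ move a particle. This proves the claim.

It follows that inserting a relator $r$ into a word does not change the homotopy class of the resulting path. Indeed, if $\rho_T(w_1)$ ends at $T'$, then
$$\rho_T(w_1rw_2)=\rho_T(w_1)\,\rho_{T'}(r)\,\rho_{T'}(w_2)\simeq\rho_T(w_1w_2).$$

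Now let $\gamma$ be an edge loop in $UC_k(\Omega)$ based at $T$, with label $w$. Then $\rho_T(w)=\gamma$, and $\iota(\gamma)$ also has label $w$. If $\iota(\gamma)$ is null-homotopic, then by Fact 2.1 insertions and deletions of relators turn $w$ into the empty word. Therefore $\gamma=\rho_T(w)$ is null-homotopic. $\square$

**Remark 3.3.** It is essential that a letter may move a particle against its own orientation. If such moves were skipped, then playing $ff^{-1}$ with a single particle at the terminal vertex of $f$ would not in general give a loop.

We can now prove the decomposition theorem in the form given in [5, Theorem 3.5]. No subdivision hypothesis is made.

**Theorem 3.4.** *Let $n\geq1$, let $\Gamma$ be a finite connected oriented graph with at least $n$ vertices, and let $e_1,\dots,e_m$ be distinct edges containing a common vertex $v$. Put $\Gamma_0=\Gamma\smallsetminus(\mathring e_1\cup\dots\cup\mathring e_m)$. Then $RB_n(\Gamma)\cong\pi_1(\mathcal G,\Lambda)$ for the following graph of groups.*

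1. *The vertices of $\Lambda$ are the components of $UC_n(\Gamma_0)$.*
2. *The edges of $\Lambda$ are the hyperplanes $H$ of $UC_n(\Gamma)$ that meet edges labeled by some $e_i$, oriented by $e_i$. The edge $H$ runs from the component containing $H^-$ to the component containing $H^+$.*
3. *The group of a vertex $K$ is $RB_n(\Gamma_0,S_K)$, for any $S_K\in K$.*
4. *The group of an edge $H$ labeled by $e_i$ is $RB_{n-1}(\Gamma\smallsetminus e_i,\,S_H\cap(\Gamma\smallsetminus e_i))$, for any vertex $S_H$ of $H^-$ or $H^+$.*
5. *The monomorphisms $\phi_H^\pm$ are induced by the inclusions $H^\pm\subseteq UC_n(\Gamma_0)$.*

**Proof.** Write $X=UC_n(\Gamma)$, $X_0=UC_n(\Gamma_0)$ and $Y_i=UC_{n-1}(\Gamma\smallsetminus e_i)$. Parametrize $e_i$ by $[0,1]$ following its orientation, and define
$$q_i\colon Y_i\times[0,1]\to X,\qquad q_i(y,t)=y\cup\{e_i(t)\}.$$
Every $e_j$ meets $e_i$, so $\Gamma\smallsetminus e_i$ is a subgraph of $\Gamma_0$. The maps $q_i(\cdot,0)$ and $q_i(\cdot,1)$ therefore take values in $X_0$. By Lemma 3.2, applied in the graph $\Gamma_0$, they are $\pi_1$-injective on each component of $Y_i$.

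A point of $X$ has at most one particle in $\mathring e_1\cup\dots\cup\mathring e_m$, since the carriers of two such particles would share $v$. If it has none, it lies in $X_0$. If it has one, it equals $q_i(y,t)$ for a unique $i$, $y\in Y_i$ and $0<t<1$. Thus the space obtained by attaching the cylinders $Y_i\times[0,1]$ to $X_0$ along their ends maps continuously and bijectively onto $X$. By compactness this map is a homeomorphism. Fact 2.3 now expresses $RB_n(\Gamma)$ as the fundamental group of a graph of groups satisfying (1) and (3), with an edge group $\pi_1(Z)$ for each component $Z$ of each $Y_i$.

It remains to describe the edges as hyperplanes. The mid-cubes that meet edges labeled by $e_i$ are the sets $q_i(c\times\{1/2\})$, where $c$ is a cube of $Y_i$. Such a mid-cube meets exactly the edges $q_i(\{T\}\times[0,1])$ with $T$ a vertex of $c$. So the hyperplanes labeled by $e_i$ are the sets $H=q_i(Z\times\{1/2\})$ for the components $Z$ of $Y_i$, and
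$$H^-=q_i(Z\times\{0\}),\qquad H^+=q_i(Z\times\{1\}).$$
The map $S\mapsto S\cap(\Gamma\smallsetminus e_i)$ identifies each of $H^\pm$ with $Z$. This gives (2), (4) and (5). $\square$

When $\Gamma$, $\Gamma_0$ and the graphs $\Gamma\smallsetminus e_i$ are sufficiently subdivided, Theorem 2.2 lets us replace $RB$ by $B$ throughout. This gives the version stated in the introduction of [5].

The same argument recovers the asphericity theorem of Abrams [1].

**Corollary 3.5.** *For every finite graph $\Gamma$ and every $n$, each component of $UC_n(\Gamma)$ is aspherical.*

**Proof.** We induct on the number of edges. If there are none, or if $n=0$, the complex is discrete. Otherwise choose an edge $e$. The cylinder decomposition above does not require $\Gamma$ to be connected. It builds $UC_n(\Gamma)$ from $UC_n(\Gamma\smallsetminus\mathring e)$ and $UC_{n-1}(\Gamma\smallsetminus e)\times[0,1]$. A graph of aspherical complexes with $\pi_1$-injective attaching maps is aspherical [13, Theorem 1B.11]. $\square$

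## 4. Applications

Throughout this section $n\geq2$, and $\Gamma$ is connected with at least one edge. We subdivide each original edge into $2n$ edges. Then $\Gamma$ is simplicial and $B_n(\Gamma)=\pi_1(X)$, where $X=UC_n(\Gamma)$.

Recall that the braid groups of a segment are trivial and those of a circle are infinite cyclic. A *tripod* $\Phi$ consists of three edges $f_i=[u,a_i]$ with distinct outer vertices $a_1,a_2,a_3$. The complex $UC_2(\Phi)$ is a hexagon. It has two edges labeled by $f_i$, one for each position $a_j$, $j\neq i$, of the stationary particle.

### 4.1. *A free factor*

The following is a variant of [5, Lemmas 4.1 and 4.2]. As there, the point is to find a trivial edge group.

**Lemma 4.1.** *Let $u$ be a vertex of valence at least $3$. Suppose that $\Gamma\smallsetminus u$ has a component $I$ all of whose vertices have valence at most $2$ in $\Gamma$. Then $B_n(\Gamma)\cong G'\ast\mathbb Z$ for some group $G'$.*

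**Proof.** The component $I$ is a segment with at least $2n-1$ vertices, and only its ends can be adjacent to $u$. So $u$ has distinct neighbors $a_1,a_2,a_3$ with $a_1\in I$ and $a_2\notin I$. Apply Theorem 3.4 to the single edge $e=[u,a_3]$. The segment $I'=I\smallsetminus a_3$ is a component of $\Gamma\smallsetminus e$. Hence $UC_{n-1}(I')$ is a component of $UC_{n-1}(\Gamma\smallsetminus e)$, and the corresponding edge $H$ of $\Lambda$ has trivial group.

Fix $n-2$ particles in $I'\smallsetminus a_1$, and let the other two traverse the hexagon of the tripod on $u,a_1,a_2,a_3$. Of the two edges of this loop labeled by $e$, only the one with a stationary particle at $a_1$ meets $H$. The loop thus crosses $H$ exactly once, so $H$ does not separate $\Lambda$. With respect to a spanning tree omitting $H$, the generator $t_H$ is subject to no relation. $\square$

### 4.2. *Right-angled Artin groups*

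A *block* of $\Gamma$ is a bridge or a maximal $2$-connected subgraph. The next proposition is a case of the results of [14]; see also [15]. Its proof uses the familiar relation between tripod classes in a theta graph (see [2]) and a torus of the kind studied in [3]. We verify what we need directly.

**Proposition 4.2.** *Let $n\geq4$. If some block of $\Gamma$ is neither an edge nor a cycle, then $B_n(\Gamma)$ is not a right-angled Artin group.*

**Proof.** We construct a torus in $X$ that is non-zero in $H_2(X)$ although its two circle factors are homologous.

*The torus.* Let $B$ be such a block. Every $2$-connected graph is built from a cycle by successively attaching paths along their two ends, and all intermediate graphs are $2$-connected [8, Section 3.1]. Let $P_1$ be the last path in such a construction of $B$, attached at $u$ and $v$ to a subgraph $B'$. By Menger's theorem, $B'$ contains internally disjoint paths $P_2,P_3$ from $u$ to $v$. Put $\Theta=P_1\cup P_2\cup P_3$. Each $P_i$ has length at least $2n$.

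Let $\Omega$ be the component of $\Gamma\smallsetminus\{u,v\}$ containing the interior vertices of $P_1$. Then $\Omega$ misses $B'$. Otherwise, a shortest path in $\Omega$ from $P_1$ to $B'$ could be attached to $B$ to form a larger $2$-connected subgraph.

Let $f_i=[u,a_i]$ and $g_i=[v,b_i]$ be the end edges of $P_i$, oriented away from $u$ and $v$. They form disjoint tripods $\Phi_u$ and $\Phi_v$. Fixing a set $Q$ of $n-4$ particles on $P_3$ outside these tripods gives a torus
$$\mathbb T=UC_2(\Phi_u)\times UC_2(\Phi_v)\times\{Q\}\subseteq X.$$

*The torus is non-zero in $H_2(X)$.* Let $\kappa$ be the $2$-cochain with value $1$ on each oriented square $f_3\times g_3\times T$ whose set $T$ of stationary particles has exactly two particles in $\Omega$, and value $0$ on all other squares. A $3$-cube with a face labeled by $f_3,g_3$ has exactly two such faces, which occur with opposite signs in its boundary. They differ by a move along an edge avoiding $u$ and $v$, so $\kappa$ agrees on them. Thus $\kappa$ is a cocycle.

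The squares of $\mathbb T$ labeled by $f_3,g_3$ have $T=\{a_j,b_k\}\cup Q$ with $j,k\in\{1,2\}$. Only $j=k=1$ contributes, so $\kappa([\mathbb T])=\pm1$.

*The circle factors are homologous.* We first calculate with two particles. Write $f\cdot x$ for the edge that moves one particle along $f$ while the other rests at $x$, and extend this notation bilinearly. The hexagon of $\Phi_u$ is the cycle
$$h_u=f_1\cdot(a_2-a_3)+f_2\cdot(a_3-a_1)+f_3\cdot(a_1-a_2).$$
Orient the cycle $C=P_1\cup P_2$ as $f_1+R-f_2$, where $R$ is the path from $a_1$ to $a_2$ through $v$. Then
$$c_u=R\cdot u+f_1\cdot a_2-f_2\cdot a_1$$
is a cycle in $UC_2(C)$, and
$$c_u-C\cdot a_3-h_u=R\cdot(u-a_3)+f_3\cdot(a_2-a_1)=\partial(R\times f_3).$$
So $h_u$ is homologous to $c_u-C\cdot a_3$ in $UC_2(C\cup f_3)$. The same calculation at $v$, with the indices $1$ and $2$ exchanged, shows that the hexagon $h_v$ is homologous to $c_v-C\cdot b_3$ in $UC_2(C\cup g_3)$.

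The rule $f\cdot x\mapsto f$ induces a homomorphism $H_1(UC_2(C))\to H_1(C)$ sending both $c_u$ and $c_v$ to $[C]$. Both groups are infinite cyclic, so $c_u$ and $c_v$ are homologous in $UC_2(C)$.

Now add $n-2$ stationary particles on $P_3$ outside the tripods. The homologies just found persist in $X$. Moreover, the stationary particles of a cycle can be rearranged within any connected subgraph disjoint from the moving particles without changing its homology class. Rearranging within $P_3\smallsetminus\{u,v\}$ shows that $C\cdot a_3$ and $C\cdot b_3$ become homologous in $X$. Hence so do $h_u$ and $h_v$. Rearranging within $\Theta\smallsetminus\Phi_u$ and $\Theta\smallsetminus\Phi_v$ identifies their classes with those of the two factors of $\mathbb T$.

*Conclusion.* Let $G=B_n(\Gamma)$. By Corollary 3.5, $[\mathbb T]$ is a non-zero element of $H_2(G)=H_2(X)$. The map $\pi_1(\mathbb T)\to G^{\mathrm{ab}}$ has cyclic image, and cyclic groups have trivial second homology. So $[\mathbb T]$ lies in the kernel of $H_2(G)\to H_2(G^{\mathrm{ab}})$.

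For a right-angled Artin group $A_\Pi$ this kernel is trivial. Indeed, its presentation complex $W$ is a subcomplex of the torus $(S^1)^{V(\Pi)}$, whose cellular boundary maps vanish. Hence the composite $H_2(W)\to H_2(A_\Pi)\to H_2(A_\Pi^{\mathrm{ab}})$ is injective. The first map is onto, as for any presentation complex, so the second is injective. $\square$

**Theorem 4.3.** *Let $n\geq4$, and let $\Pi$ be a finite connected simplicial graph with at least two vertices. Then $B_n(\Gamma)\not\cong A_\Pi$.*

**Proof.** The group $A_\Pi$ is not cyclic. It is also freely indecomposable. To see this, note that in the Bass–Serre tree of a free splitting, the subgroup $\mathbb Z^2$ given by each edge of $\Pi$ fixes a vertex, while a non-trivial element fixes at most one vertex. As $\Pi$ is connected, all the generators fix the same vertex. It therefore suffices to show that $B_n(\Gamma)$ is cyclic, has a free factor $\mathbb Z$, or is not a right-angled Artin group.

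By Proposition 4.2 we may assume that every block of $\Gamma$ is an edge or a cycle. Every vertex of valence at least $3$ is then a cut vertex. If there are no such vertices, then $\Gamma$ is a segment or a cycle and $B_n(\Gamma)$ is cyclic.

Otherwise, choose a vertex $u$ of valence at least $3$ and a component $I$ of $\Gamma\smallsetminus u$ so that $I$ has as few vertices as possible. If $I$ contained a vertex $u'$ of valence at least $3$ in $\Gamma$, then a component of $\Gamma\smallsetminus u'$ not containing $u$ would be properly contained in $I$, contrary to this choice. So Lemma 4.1 applies, and $B_n(\Gamma)$ has a free factor $\mathbb Z$. $\square$

The torus in Proposition 4.2 requires four particles, so this argument does not decide the cases $n=2,3$, which are part of [5, Question 5.4].
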